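\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\def\R{\mathbb R}\def\C{\mathbb C}\def\H{\mathbb H}
\def\a{\mathfrak a}\def\b{\mathfrak b}\def\e{\mathfrak e}\def\f{\mathfrak f}
\def\g{\mathfrak g}\def\h{\mathfrak h}\def\k{\mathfrak k}\def\l{\mathfrak l}
\def\m{\mathfrak m}\def\n{\mathfrak n}\def\p{\mathfrak p}\def\r{\mathfrak r}
\def\s{\mathfrak s}\def\t{\mathfrak t}\def\u{\mathfrak u}\def\z{\mathfrak z}
\def\so{\mathfrak{so}}\def\su{\mathfrak{su}}\def\sy{\mathfrak{sp}}
\def\eps{\varepsilon}\def\la{\lambda}\def\lb{\langle}\def\rb{\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spann}{span}

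\title{The classification of cohomogeneity one disk bundles\\ with normal homogeneous collars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the cohomogeneity one homogeneous disk bundles of rank three and four which carry an invariant metric of nonnegative sectional curvature with normal homogeneous collar. These are the two ranks left open by Schwachh\"ofer and Tapp, so the classification is now complete. The bundles are described by chains of symplectic Lie algebras of arbitrary length, and they include several new infinite families. We also show that the sufficient algebraic condition of Schwachh\"ofer and Tapp is necessary in every rank, even if the normal homogeneous boundary is only assumed to be convex.
\end{abstract}

\section{Introduction}

Two disk bundles of nonnegative sectional curvature can be glued to a closed nonnegatively curved manifold if their metrics are products near a common boundary. This method goes back to Cheeger \cite{Ch}. Grove and Ziller \cite{GZ} applied it to all cohomogeneity one manifolds whose singular orbits have codimension two, taking a normal homogeneous metric on the boundary. It cannot always work in higher codimension \cite{GVWZ}, and one would like to know exactly when it does.

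Let $K\subset G$ be compact Lie groups, and let $K$ act orthogonally on $V$, transitively on the unit sphere and with isotropy group $H$. We call
\[
M=G\times_KV\longrightarrow G/K
\]
a {\em cohomogeneity one homogeneous vector bundle}. An Ad-invariant inner product $Q$ on $\g$ defines a normal homogeneous space $(G/H,Q)$ and orthogonal decompositions
\[
\k=\h\oplus\m,\qquad \g=\k\oplus\s,\qquad \p=\m\oplus\s .
\]
An invariant metric on $M$ has a {\em normal homogeneous collar} if the complement of a compact set is equivariantly isometric to the product of an interval with some $(G/H,Q)$.

In rank at most two, nonnegatively curved metrics of this kind always exist \cite{GZ}. Higher ranks were studied by Schwachh\"ofer and Tapp \cite{ST1,ST2}. They constructed such a metric whenever there is a constant $C$ with
\begin{equation}\label{star}
|X_\m\wedge Y_\m|\le C\,|[X,Y]|\qquad\text{for all }X,Y\in\p ,
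\end{equation}
and proved the converse for isotropy irreducible $K/H$. They also solved the problem in rank at least five. There, a metric exists if and only if $\k$ has an ideal $\l$, transitive on the sphere, which either is an ideal of $\g$ or lies in an ideal of $\g$ in one of the following standard ways:
\begin{equation}\label{high}
\begin{array}{ll}
\su(4)\subset\su(5), & V=\R^6,\\[2pt]
\so(6)\subset\so(7),\quad \so(7)\subset\so(8),\ \so(9),\quad \so(8)\subset\so(9),\ \so(10),\ \so(11), & V=\R^8,
\end{array}
\end{equation}
where $\R^8$ is a spin representation. In rank three they reduced the problem to the groups $K=Sp(1)\cdot H'\subset Sp(p+1)\cdot G'$, leaving open which $H'\subset Sp(p)\cdot G'$ occur. In rank four they gave examples, but no classification. Kerr and Kollross \cite{KK1,KK2} later classified several kinds of triples satisfying a weaker inequality, whose left side is $|[X_\m,Y_\m]_\m|$. That inequality governs homogeneous metrics on $G/H$ and is vacuous in rank three. For other work on metrics on homogeneous disk bundles, see \cite{Ka}.

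In this article we settle the remaining ranks. Our first result holds without any assumption on the rank or on the isotropy representation.

\begin{thm}\label{thm:criterion}
For a cohomogeneity one homogeneous vector bundle $M$ and an Ad-invariant inner product $Q$, the following are equivalent.
\begin{enumerate}
\item $M$ has an invariant metric of nonnegative curvature with a collar over $(G/H,Q)$.
\item The disk bundle of $M$ has an invariant metric of nonnegative curvature whose boundary is weakly convex and equivariantly isometric to $(G/H,Q)$.
\item Inequality \eqref{star} holds for some $C$.
\end{enumerate}
If these conditions hold for one $Q$, then they hold for every $Q$.
\end{thm}

To state the classification we need some notation. As in \cite{ST2}, we write $\su(2)_1\oplus\su(2)_3$ for the subalgebra $\so(4)$ of the exceptional Lie algebra $\g_2$. The first summand belongs to a long root and the second to a short root.

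\begin{df}\label{df:chain}
Let $d\ge0$, and let $p_0=1,p_1,\dots,p_d$ be positive integers. Choose an {\em end} from Table~1, with its homomorphism $\iota:\sy(p_d)\to\e$, and put
\[
\g_0=\sy(p_0+p_1)\oplus\sy(p_1+p_2)\oplus\dots\oplus\sy(p_{d-1}+p_d)\oplus\e .
\]
The algebra $\sy(p_r)$ maps to the lower diagonal block of the $r$-th summand if $r>0$, to the upper diagonal block of the next summand if $r<d$, and to $\e$ if $r=d$. Let $\a_r\subset\g_0$ be its image under the sum of these maps. Put $\l=\a_0\cong\sy(1)$, and let $\n_0$ be as in the table. We call $(\g_0,\l,\n_0)$ a {\em chain} if
\[
\min(p_{r-1},p_r)=1\qquad\text{for }1\le r\le d,
\]
where the index $r=d$ is exempt for the ends A and B.
\end{df}

\begin{center}
{\small
\begin{tabular}{|c|c|c|c|l|}
\multicolumn{5}{c}{{\bf Table 1.} {\sc The ends of a chain}}\\[2mm]
\hline
End & Condition & $\e$ & $\iota$ & \multicolumn{1}{c|}{$\n_0$}\\
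\hline
A & none & $\sy(p_d)$ & identity & $\a_1\oplus\dots\oplus\a_d$\\
B & $d\ge1$ & $0$ & $0$ & $\a_1\oplus\dots\oplus\a_d$\\
C & $p_d=1$ & $\g_2$ & onto $\su(2)_3$ & $\a_1\oplus\dots\oplus\a_d\oplus\su(2)_1$\\
D & $p_d\ge2$ & $\su(2p_d)$ & standard & $\a_1\oplus\dots\oplus\a_d$\\
E & $p_d=a+b$, \ $a,b\ge1$ & $0$ & $0$ & $\a_1\oplus\dots\oplus\a_{d-1}\oplus\sy(a)\oplus\sy(b)$\\
\hline
\multicolumn{5}{l}{In the last row, $\sy(a)\oplus\sy(b)\subset\a_d$ is block diagonal.}
\end{tabular}}
\end{center}

\begin{thm}\label{thm:main}
Let $M=G\times_KV$ be a cohomogeneity one homogeneous vector bundle of rank three or four, and let $\n$ be the kernel of $\k\to\so(V)$. Then $M$ has an invariant metric of nonnegative curvature with normal homogeneous collar if and only if there are an ideal $\l\cong\sy(1)$ of $\k$, acting nontrivially on $V$, and decompositions into ideals
\[
\g=\g_0\oplus\g',\qquad \n=\n_0\oplus\n',\qquad \n'\subset\g',
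\]
such that $(\g_0,\l,\n_0)$ is a chain.
\end{thm}

The bundles found in \cite{ST2} correspond to $d=0$ and to $d=1$ with end B. Every chain with $d\ge1$ gives vector bundles of both ranks, on letting the first $Sp(1)$ act on $V=\operatorname{Im}\H$ or $V=\H$. Among the new examples are
\begin{enumerate}
\item $Sp(1+a+b)\times_{Sp(1)\times Sp(a)\times Sp(b)}V$, which for $a=b=1$ lies over the Wallach manifold $W^{12}$;
\item $(Sp(1+p)\times SU(2p))\times_{Sp(1)\times\Delta Sp(p)}V$;
\item $(Sp(1+p)\times Sp(p+q))\times_{Sp(1)\times\Delta Sp(p)\times Sp(q)}V$.
\end{enumerate}
Since $Q$ plays no role, we can also say exactly when the gluing method applies.

\begin{cor}\label{cor:closed}
A closed cohomogeneity one manifold with group diagram $H\subset\{K_+,K_-\}\subset G$ has an invariant metric of nonnegative curvature with a totally geodesic normal homogeneous principal orbit if and only if each of its halves has rank at most two, occurs in Theorem~\ref{thm:main}, or occurs in the classification for rank at least five recalled above.
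\end{cor}

Section~\ref{sec:existence} proves \eqref{star} for chains, using an inequality for singular values of quaternionic matrices. Section~\ref{sec:necessary} derives algebraic conditions from the curvature. Section~\ref{sec:pairs} constructs pairs which violate these conditions, and Section~\ref{sec:class} carries out the classification. Numbered results of \cite{ST1,ST2} are quoted from the arXiv versions.

\section{Construction of metrics from chains}\label{sec:existence}

Our metrics come from the following result, whose proof yields the collar for the given $Q$.

\begin{thm}[{\cite[Theorem 2.1]{ST2}}]\label{thm:ST}
If \eqref{star} holds, then $M$ has an invariant metric of nonnegative curvature with a collar over $(G/H,Q)$.
\end{thm}

We regard $\H^p$ as a right vector space, identify it with $\C^{2p}$ by right multiplication with $i$, and put $\lb A,B\rb=\operatorname{Re}\tr A^*B$. Subscripts such as $X_\m$ denote orthogonal projections. If a subalgebra $\a\subset\g$ is identified with $\sy(p)$, we define $X^\a\in\sy(p)$ by $Q(X,A)=\lb X^\a,A\rb$ for $A\in\a$. Thus $X^\a$ is a fixed positive multiple of $X_\a$.

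A {\em triple} $(\g,\l,\n)$ consists of a compact Lie algebra $\g$ and commuting subalgebras $\l\cong\sy(1)=\operatorname{Im}\H$ and $\n$. We call it {\em admissible} if for some $C$
\begin{equation}\label{adm}
|X^\l\wedge Y^\l|\le C\,|[X,Y]|\qquad\text{for all }X,Y\perp\n .
\end{equation}
A sequence of pairs $(X_\nu,Y_\nu)$ is {\em almost commuting} if $[X_\nu,Y_\nu]\to0$. A triple fails to be admissible exactly when $\n^\perp$ contains an almost commuting sequence with $X_\nu^\l=i$ and $Y_\nu^\l=j$. To see this, change the basis of each plane so that its $\l$-components are orthonormal, and conjugate by the group of $\l$. We call such a sequence an {\em obstruction}. Any other independent pair in $\l$ may be prescribed in place of $(i,j)$.

\begin{lem}\label{lem:Q}
Conditions \eqref{star} and \eqref{adm} do not depend on the ad-invariant inner product $Q$.
\end{lem}

\begin{proof}
Let $Q'=Q(D\cdot,\cdot)$ be another one. Then $D$ preserves the center and is scalar on each simple ideal. Hence $[D^{-1}X,D^{-1}Y]=D^{-2}[X,Y]$, while $Q'(D^{-1}X,\cdot)=Q(X,\cdot)$. The orthogonality constraints and, up to bounded factors, the left sides of the inequalities depend only on the linear forms $Q(X,\cdot)$ and $Q(Y,\cdot)$.
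\end{proof}

In algebraic arguments we therefore take $Q=\lb\ ,\ \rb$ on every symplectic ideal of $\g$.

\begin{lem}\label{lem:extend}
Let $\l$ be an ideal of $\k$ which is transitive on the sphere, and let $\g_0\supset\l$ be an ideal of $\g$. Suppose that $|X_\l\wedge Y_\l|\le C|[X,Y]|$ for all $X,Y\in\g_0$ orthogonal to $\h\cap\g_0$. Then \eqref{star} holds.
\end{lem}

\begin{proof}
Apply the hypothesis to the $\g_0$-components of $X,Y\in\p$. We have $X_\l=(X_\m)_\l$, and the projection $\m\to\l$ is injective because $\k=\h+\l$.
\end{proof}

Every $R\in\sy(p)$ is conjugate to $i\diag(\la_1,\dots,\la_p)$ with $\la_1\ge\dots\ge\la_p\ge0$. Put
\[
\|R\|_1=\la_1+\dots+\la_p,\qquad f(R)=\la_1-\la_2-\dots-\la_p .
\]
The function $f=2\la_1-\|\cdot\|_1$ is a difference of norms, so it is Lipschitz and $f(cR)=|c|f(R)$. For $p=1$ we have $f(R)=\|R\|_1=|R|$.

\begin{lem}\label{lem:f}
\begin{enumerate}
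\item In every orthonormal basis, $f(R)\le\sum_r|R_{rr}|\le\|R\|_1$.
\item Let $U,U'$ be quaternionic $p\times q$ matrices, and put $R=U'U^*-UU'^*\in\sy(p)$ and $R'=U'^*U-U^*U'\in\sy(q)$. Then
\[
f(R)\le\|R'\|_1,\qquad f(R')\le\|R\|_1,\qquad f(\diag(R,R'))\le0 .
\]
\item If moreover $\min(p,q)=1$, then $f(R)=f(R')$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $R_{rr}=\sum_s\la_s\,g_{rs}\,i\,\bar g_{rs}$ for some $g\in Sp(p)$. Hence
\[
\la_1|g_{r1}|^2-\sum_{s\ge2}\la_s|g_{rs}|^2\le|R_{rr}|\le\sum_s\la_s|g_{rs}|^2,
\]
and summing over $r$ proves the first part.

For the second, choose orthonormal bases in which $U$ is real and diagonal. Then $R_{rr}=-R'_{rr}$ for $r\le\min(p,q)$, and all other diagonal entries vanish. This gives the first two inequalities. The third follows because $f(\diag(R,R'))$ is the larger of $f(R)-\|R'\|_1$ and $f(R')-\|R\|_1$.

For the last part we may assume that $p=1$ and $q\ge2$, the case $p=q=1$ being contained in the second part. In a suitable basis, $U=(a,0,\dots,0)$ and $U'=(z,b,0,\dots,0)$ with $a,b\in\R$. Then $R=a(z-\bar z)$, and the nonzero block of $R'$ is
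\[
\begin{pmatrix}-R&-ab\\ ab&0\end{pmatrix}.
\]
This matrix is skew-Hermitian over a complex subfield of $\H$, with trace $-R$ and determinant $a^2b^2\ge0$. So the absolute values of its eigenvalues differ by $|R|$.
\end{proof}

\begin{prop}\label{prop:chain}
Every chain is admissible.
\end{prop}

\begin{proof}
The triple $(\g_2,\su(2)_3,\su(2)_1)$ is admissible by \cite[Theorem 0.2]{ST1}, and $|[x,y]|=2|x\wedge y|$ in $\sy(1)$. This settles $d=0$. Let $d\ge1$ and $X,Y\perp\n_0$, and put $\eps=|[X,Y]|$. By orthogonality to $\a_1,\dots,\a_{d-1}$, the components of $X$ and $Y$ in the $r$-th summand can be written as
\[
\begin{pmatrix}A_{r-1}&U_r\\-U_r^*&-A_r\end{pmatrix},\qquad
\begin{pmatrix}B_{r-1}&U'_r\\-U_r'^*&-B_r\end{pmatrix}.
\]
Put $C_r=[A_r,B_r]$, and form $R_r,R_r'$ from $U_r,U'_r$ as in Lemma~\ref{lem:f}. The diagonal blocks of $[X,Y]$ give
\[
C_{r-1}=-R_r+O(\eps),\qquad C_r=-R_r'+O(\eps).
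\]
Here and below the constants depend only on the chain. By Lemma~\ref{lem:f},
\begin{equation}\label{step}
f(C_{r-1})=f(C_r)+O(\eps)\qquad\text{whenever }\min(p_{r-1},p_r)=1 .
\end{equation}

We claim that $f(C_{d-1})\le O(\eps)$. If $\e\ne0$, then orthogonality to $\a_d$ shows that the projections of $X,Y$ to $\iota(\sy(p_d))$ are $c\,\iota(A_d),c\,\iota(B_d)$ for a constant $c>0$. For the ends A and B we thus have $C_d=O(\eps)$, so $f(C_{d-1})\le\|R'_d\|_1+O(\eps)=O(\eps)$. For the other ends it suffices by \eqref{step} to show that $f(C_d)\le O(\eps)$.

For end C this is the admissibility of the $\g_2$ triple. For end D, write $\su(2p_d)=\sy(p_d)\oplus\sqrt{-1}\,P$, where $P$ is the space of traceless Hermitian quaternionic matrices. The $\sy(p_d)$-component of $[X_\e,Y_\e]$ is $c^2C_d-(xy-yx)$ with $x,y\in P$. In an eigenbasis of $x$ the commutator $xy-yx$ has zero diagonal, so $f(xy-yx)\le0$. For end E, the matrices $A_d,B_d$ are block off-diagonal. Hence $C_d$ has the form $\diag(R,R')$ of Lemma~\ref{lem:f}, and $f(C_d)\le0$.

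This proves the claim, and \eqref{step} now gives $2|X^\l\wedge Y^\l|=f(C_0)\le O(\eps)$.
\end{proof}

\section{Necessary conditions for convex boundaries}\label{sec:necessary}

In this section $G$ and $K$ are connected, $\dim V\ge3$, and the disk bundle carries a metric as in the second condition of Theorem~\ref{thm:criterion}. We shall prove the following.

\begin{thm}\label{thm:necessary}
\begin{enumerate}
\item Let $\m_1$ be an irreducible $H$-submodule which has multiplicity one in $\m$. Then the inequality in \eqref{star} holds for all $X,Y\in\m_1\oplus\s$.
\item If $\dim V=4$ and the image of $\k$ in $\so(4)$ is $\su(2)$, then \eqref{star} holds.
\end{enumerate}
\end{thm}

For a totally geodesic boundary the first part is \cite[Theorem 3.1]{ST2}, and we follow its use of the Gauss equation. In the second part $\h$ acts trivially on $\m$, so the orbit metrics need not be simultaneously diagonalizable, and a different estimate is required.

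Let $c:[0,\ell]\to M$ be a unit speed normal geodesic from the boundary to the singular orbit $\Sigma$, with stabilizer $K$ at $c(\ell)$ and $H$ elsewhere. For $t<\ell$ write the metric of the orbit through $c(t)$ as $Q(\varphi_t\cdot,\cdot)$ on $\p$, and put $S_t=\varphi_t^{-1}-Id$. Thus $S_0=0$. The convexity used in the next proof is related to the concavity properties in \cite{VZ}; compare also \cite[Lemma 3.2]{ST2}.

\begin{lem}\label{lem:S}
We have $0\le S_t\le tS_t'$ and $S_t|_\s=0$. All eigenvalues of $S_t|_\m$ tend to infinity as $t\to\ell$.
\end{lem}

\begin{proof}
The curvature of the planes containing $c'$ is given by $-\frac12\varphi''+\frac14\varphi'\varphi^{-1}\varphi'\ge0$. Therefore
\[
S''=\varphi^{-1}(2\varphi'\varphi^{-1}\varphi'-\varphi'')\varphi^{-1}\ge0 .
\]
Convexity of the boundary means that $S'_0\ge0$. Together with $S_0=0$ this gives $0\le S_t\le tS'_t$.

Let $\tau(t)$ be the trace of the $\s$-block of $S_t$. Let $\pi$ be the nearest point projection to $\Sigma$, regarded as a map to $(G/K,Q)$. The squared Hilbert--Schmidt norm of $d\pi$ is a smooth invariant function near $\Sigma$, and its value at $c(t)$ is $\dim\s+\tau(t)$. Since $K$ fixes no nonzero normal vector, $\tau'(\ell)=0$. But $\tau'$ is nonnegative and nondecreasing, so $\tau=0$. As $S_t\ge0$, we get $S_t|_\s=0$. In particular $\varphi_t$ preserves $\m$, and $\varphi_t|_\m\to0$ because the action fields of $\m$ vanish at $c(\ell)$.
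\end{proof}

We extend $S_t$ by zero on $\h$.

\begin{lem}\label{lem:gauss}
Fix $t<\ell$. Let $(X_\nu,Y_\nu)$ be an almost commuting sequence in $\p$ whose $\m$-components are eigenvectors of $S_t$ with eigenvalues $a,b$ and converge to an orthonormal pair $x,y$. Put $z=[x,y]$, and let $\Delta$ be the determinant of the form $Q(S_t'\cdot,\cdot)$ on $\spann(x,y)$. Then
\[
\tfrac14\Delta\le(a^2+ab+b^2)\,Q(S_tz,z)-ab(a+b)|z|^2+\tfrac34(a+b)(a+b+2ab)|z_\h|^2 .
\]
\end{lem}

\begin{proof}
Put $\psi=-S_t$. For $X,Y\in\p$ let $A^\pm=[\psi X,Y]\pm[X,\psi Y]$ and $B=[\psi X,\psi Y]$. By \cite[Proposition 2.4]{ST1}, reproduced in the proof of \cite[Lemma 3.3]{ST2}, the unnormalized curvature of the orbit on the pair $\varphi_t^{-1}X,\varphi_t^{-1}Y$ is at most
\begin{multline*}
\tfrac34|A^+_\h|^2-\tfrac34Q(\psi A^+,A^+)-\tfrac14Q(\psi A^-,A^-)+Q(\psi[\psi X,X],[\psi Y,Y])\\
+Q(A^+,B)-\tfrac32Q(A^+_\h,B)+O\bigl(|[X,Y]|\,(|[X,Y]|+|A^+_\k|+|B|)\bigr).
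\end{multline*}
The last term collects all terms of that formula which contain $[X,Y]$; we have used that $\psi$ takes values in $\k$. Along our sequence, $A^\pm_\k\to-(a\pm b)z$ and $B\to abz$, while $B\in\k$ and $[\psi X,X]\in\s$. So the expression converges to the right side of the assertion.

On the same vectors, the second fundamental form of the orbit is $\pm\frac12Q(S_t'X_\m,Y_\m)$. The Gauss equation and nonnegative curvature now give the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
In the first case, $S_t|_{\m_1}=a(t)\,Id$ by Schur's lemma. If the inequality fails, there is an almost commuting sequence in $\m_1\oplus\s$ with convergent orthonormal $\m$-components. Lemma~\ref{lem:gauss} gives $a'(t)^2\le C(t)\,a(t)^2$, with $C$ locally bounded on $[0,\ell)$. Since $a(0)=0$, Gronwall's inequality yields $a=0$, contrary to Lemma~\ref{lem:S}.

In the second case, $\m\cong\sy(1)$ commutes with $\h$, and \eqref{star} says that $(\g,\m,\h)$ is admissible. If it is not, then every orthonormal pair in $\m$ is the $\m$-component of an almost commuting sequence in $\p$. Fix $t>0$, let $a\ge b\ge b_0\ge0$ be the eigenvalues of $S_t|_\m$, and take orthonormal eigenvectors $x,y$ for $a,b$. Then $z=[x,y]$ is an eigenvector for $b_0$, and $|z|$ does not depend on $t$. Lemmas~\ref{lem:S} and~\ref{lem:gauss} give
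\[
\frac{b^2}{4t^2}\le\frac{ab}{4t^2}\le\frac\Delta4\le\bigl((a^2+ab+b^2)b_0-ab(a+b)\bigr)|z|^2\le b^3|z|^2 .
\]
So for each $t$, either $b=0$ or $b\ge(2\ell|z|)^{-2}$. This is impossible, since $b$ is continuous, starts at zero and tends to infinity.
\end{proof}

\section{Quaternions and commuting pairs}\label{sec:pairs}

This section provides the algebraic tools for the classification. We repeatedly use that if $[X,Y]=0$ and $[X,Y_1]+[X_1,Y]=0$, then
\begin{equation}\label{pert}
[X+tX_1,\ t^{-1}Y+Y_1]=t\,[X_1,Y_1]\longrightarrow0\qquad\text{as }t\to0 .
\end{equation}
Particular perturbations of this kind occur in \cite[Propositions 5.1 and 5.8]{ST2}. The following lemma takes all of them into account at once.

\begin{lem}\label{lem:test}
Let $(\g,\l,\n)$ be admissible, and let $X,Y\perp\n$ commute, with $X^\l=i$ and $Y^\l=0$. For every $w\in\spann(j,k)\subset\l$ there is an $h\in\n$ such that
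\begin{enumerate}
\item[(a)] $w+h$ is orthogonal to the centralizer of $X$;
\item[(b)] $[w+h,Y]\in[\l\oplus\n,X]$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\b=\l\oplus\n$ and
\[
\mathcal Z=\{Z\in\g\mid[Z,X],[Z,Y]\in\b\}=([X,\b^\perp]+[Y,\b^\perp])^\perp .
\]
For $Z\in\mathcal Z$, the $\l$-component of $[Z,X]$ lies in $\spann(j,k)$, since $[Z,X]\perp X$. Suppose that some $0\ne Y_0\in\spann(j,k)$ is orthogonal to all these components. Then $[X,Y_0]\perp\mathcal Z$, so $[X,Y_0+Y_1]+[X_1,Y]=0$ for some $X_1,Y_1\perp\b$. By \eqref{pert}, this contradicts admissibility.

Hence $[Z,X]=w+h$ for some $Z\in\mathcal Z$ and $h\in\n$. This gives (a), and (b) follows from the Jacobi identity $[[Z,X],Y]=[[Z,Y],X]$.
\end{proof}

We call $\r\subset\sy(p)$ a {\em block subalgebra} if $\r=\sy(E_1)\oplus\dots\oplus\sy(E_m)$ for mutually orthogonal quaternionic subspaces $E_s\subset\H^p$, which need not span $\H^p$. Given a maximal torus $\t\subset\r$, a vector $v\neq0$ has weight $\la$ if $Av=v\,i\la(A)$ for all $A\in\t$.

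\begin{lem}\label{lem:block}
Let $\r\subset\sy(p)$ be a subalgebra with maximal torus $\t$. Suppose that for every weight vector $v$ of nonzero weight there is an $h\in\r$ with $hv=vj$. Then $\r$ is a block subalgebra.
\end{lem}

\begin{proof}
If $v$ has weight $\la\ne0$, then $vj$ has weight $-\la$. So $-2\la$ is a root of $\r$, and a root vector $F$ maps every vector $v$ of weight $\la$ to a nonzero complex multiple of $vj$. Suppose that $v,v'$ were independent vectors of weight $\la$, with $Fv=vjc$ and $Fv'=v'jc'$. Applying $F$ to $v+v'z$ would give $c'z=c\bar z$ for all $z\in\C$, which is absurd. So the nonzero weights $\pm\la_1,\dots,\pm\la_n$ are simple. Let $v_s$ be a unit vector of weight $\la_s$.

For $r\ne s$ the roots $2\la_r,2\la_s$ are not proportional. The value of $\la_r$ on the coroot of $2\la_s$ is the integer $\lb\la_r,\la_s\rb/|\la_s|^2$. Its product with the integer obtained by exchanging $r$ and $s$ is less than one, so $\la_r\perp\la_s$. Thus the root subalgebra of $2\la_s$ is $\sy(v_s\H)$, and $\t$ is spanned by the elements $v_siv_s^*$.

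The $\la_s$ themselves are not roots, so the remaining root spaces of $\r$ lie in the off-diagonal blocks $\operatorname{Hom}(v_r\H,v_s\H)$. Each of these is irreducible under $\sy(v_r\H)\oplus\sy(v_s\H)$. Since $\r$ is a subalgebra, the blocks which it contains define an equivalence relation on the indices. Its classes give the $E_s$.
\end{proof}

Next we list some explicit pairs. The matrices
\begin{equation}\label{sp2}
i\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad j\begin{pmatrix}1&-1\\-1&1\end{pmatrix}
\end{equation}
commute in $\sy(2)$. The following commuting pair in $\su(3)$ is taken from \cite{ST2}:
\begin{equation}\label{su3}
\begin{pmatrix}0&1&1\\-1&0&1\\-1&-1&0\end{pmatrix},\qquad
i\begin{pmatrix}0&1&-1\\1&0&1\\-1&1&0\end{pmatrix}.
\end{equation}
A pair in $\sy(2)$ will be called {\em scalar} if it is conjugate to $(xI,yI)$ with $x,y\in\operatorname{Im}\H$.

\begin{lem}\label{lem:pairs}
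\begin{enumerate}
\item There are commuting $X,Y\in\sy(3)$ with $X_{33}=Y_{33}=Y_{22}=0$ such that $X_{11},Y_{11}$ are linearly independent.
\item Every scalar pair is conjugate to a pair with zero diagonal. It is the upper block of a commuting pair in $\sy(3)$ with vanishing $(3,3)$-entries, and it is the $\sy(2)$-component of a commuting pair in $\su(4)$.
\item There is an almost commuting sequence in $\sy(4)$ whose upper $2\times2$ blocks converge to $(iI,\diag(j,0))$ and whose lower $2\times2$ blocks form a fixed scalar pair.
\end{enumerate}
\end{lem}

\begin{proof}
For the first part, take $Y=iT$ and $X=i(T^2-2I)$ with
\[
T=\begin{pmatrix}1&0&1\\0&2&1\\1&1&0\end{pmatrix},
\]
and pass to the orthonormal basis $\frac1{\sqrt3}(1,-\sqrt2j,0)$, $\frac1{\sqrt3}(\sqrt2,j,0)$, $(0,0,1)$. In this basis the three entries vanish, while $X_{11}=-2i-\frac{2\sqrt2}3k$ and $Y_{11}=-i$.

For the second, note that $\sy(1)I$ and $\su(2)\subset\sy(2)$ both act on $\C^4$ as two copies of $\C^2$. So they are conjugate, and they correspond to a standard $\so(3)\subset\so(5)$. The three properties are preserved by conjugation and by real linear substitutions in the pair. It therefore suffices to check each for one independent pair in such a subalgebra. The first two follow from \eqref{su3}. For the third, use the commuting elements $e_1\wedge e_5+e_2\wedge e_6$ and $e_2\wedge e_5+e_1\wedge e_6$ of $\so(6)\cong\su(4)$.

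For the last part, let $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)\in\sy(4)$. Its centralizer $\z\cong\u(4)$ consists of the matrices $\left(\begin{smallmatrix}A&U\\-U&A\end{smallmatrix}\right)$ with $A\in\sy(2)$ and $U$ Hermitian. By the second part, there are commuting $X,Y_0\in\z$ with diagonal blocks $iI$ and $jI$, respectively. Put
\[
Y_1=\tfrac14\bigl(Y_0+\diag(3j,-j,-3j,j)\bigr).
\]
The added matrix is orthogonal to $\z$, so $[X,Y_1]\in\z^\perp=[\sy(4),J]$. Choose $X_1$ with $[X,Y_1]+[X_1,J]=0$. After subtracting an element of $\z$, we may assume that the lower block of $X_1$ vanishes. By \eqref{pert}, the pairs $(X+tX_1,t^{-1}J+Y_1)$ almost commute. Their upper blocks are $(iI+O(t),\diag(j,0))$. Their lower blocks are $(iI,\frac12\diag(-j,j))$, which $\diag(i,1)$ conjugates to $(iI,\frac12jI)$.
\end{proof}

The final result of this section will handle the bundles on which $\k$ acts through all of $\so(4)$.

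\begin{prop}\label{prop:link}
Let $\a_1,\a_2$ be commuting simple subalgebras of a compact simple Lie algebra $\g$. Let $\z$ be their common centralizer, and put $\b=\a_1\oplus\a_2\oplus\z$. Let $\l_r\cong\sy(1)$ be the subalgebra of a long root of $\a_r$. Then $\g$ contains an almost commuting sequence whose $\b$-components lie in $\l_1\oplus\l_2$ and which satisfies $X_\nu^{\l_r}=i$ and $Y_\nu^{\l_r}=j$ for both $r=1,2$.
\end{prop}

\begin{proof}
We shall find commuting $X,Y$ and an element $\xi$ of $\g$ such that
\begin{enumerate}
\item[(i)] $Y$ and $[\xi,X]$ are orthogonal to $\b$;
\item[(ii)] the $\b$-components of $X$ and $[\xi,Y]$ lie in $\l_1\oplus\l_2$;
\item[(iii)] $X^{\l_r}$ and $[\xi,Y]^{\l_r}$ are orthonormal for $r=1,2$.
\end{enumerate}
Then \eqref{pert}, with $X_1=[\xi,X]$ and $Y_1=[\xi,Y]$, gives the sequence after a conjugation by the group of $\l_1\oplus\l_2$.

Choose a maximal torus $\t_\b$ of $\b$ which normalizes both $\l_r$, and a maximal torus $\t\supset\t_\b$ of $\g$. The $\b$-component of an element of $\t$ commutes with $\t_\b$, and so lies in $\t_\b$. Let $i_r,j_r,k_r$ be a quaternion basis of $\l_r$ with $i_r\in\t_\b$, and let $h_r,e_r,f_r$ be a standard basis of $\l_r^\C$ with $i_r=\sqrt{-1}\,h_r$. Since $\l_r$ belongs to a long root, $h_r$ has only the weights $0,\pm1$ on the complement of $\l_r$ in $\b$. We extend $Q$ to a Hermitian product on $\g^\C$.

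\medskip\noindent
{\em Case 1: some long root $\beta$ of $\g$ satisfies $\beta(h_1)\beta(h_2)\ne0$.}
Changing the signs of the $i_r$, we may assume that both factors are positive. Let $h_\beta,e_\beta,e_{-\beta}$ be a standard basis for $\beta$ such that $Y=e_\beta-e_{-\beta}\in\g$, and put $u_r=[f_r,e_\beta]\ne0$. The vectors $e_{\pm\beta},u_1,u_2$ lie in $[\a_1,\g^\C]\cap[\a_2,\g^\C]$, so they are orthogonal to $\b$.

As $\beta$ is long, the eigenvalues of $\ad h_\beta$ lie in $\{0,\pm1,\pm2\}$, and $\pm2$ occur only on $e_{\pm\beta}$. Hence $e_r$ and $f_r$ have components only in degrees $0,\pm1$. It follows that $u_r$ has components only in degrees $1$ and $2$. Its $h_r$-weight differs from that of $e_\beta$, so it has pure degree $1$.

Put $\eta=\sqrt{-1}\,h_\beta$ and $X_0=i_1/|i_1|^2-i_2/|i_2|^2$. If $\eta\notin\t_\b$, we obtain an $X\perp\eta$ by adding to $X_0$ a multiple of the component of $\eta$ orthogonal to $\t_\b$. If $\eta\in\t_\b$, then $e_r$ is an eigenvector of $\ad h_\beta$ with eigenvalue $2Q(\eta,i_r)/|i_r|^2>0$. This eigenvalue must be $1$ for both $r$, so $X=X_0$ is already orthogonal to $\eta$. In both cases $[X,Y]=0$ and $X_\b=X_0$. Moreover $X\in\t_\b+\R\eta$, so each $u_r$ is an eigenvector of $\ad X$.

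Therefore $\xi=\sum_rc_r(u_r+\bar u_r)$ satisfies (i) for all real $c_r$. The vector $[u_r,Y]=-[u_r,e_{-\beta}]$ has the same $\t_\b$-weight as $f_r$, and its product with $f_r$ is $\pm|u_r|^2\ne0$. Thus the $\b$-component of $[u_r+\bar u_r,Y]$ is a nonzero element of $\spann(j_r,k_r)$. Suitable $c_r$ give (ii) and (iii).

\medskip\noindent
{\em Case 2: there is no such root.}
In an irreducible root system, the roots outside a given hyperplane span the whole space. Indeed, a root outside their span is orthogonal to each of them, as one sees by reflecting it in them. The long roots of $\g$ form an irreducible system of full rank unless $\g$ is symplectic. Hence $\g=\sy(n)$. Its long roots are twice the weights of $\H^n$, so $h_1h_2=0$ on $\H^n$. Consequently, $\a_1$ and $\a_2$ do not both act nontrivially on any irreducible summand, and the spaces $E_r=\a_r\H^n$ are orthogonal. The algebra $\b$ is the sum of its intersections with $\sy(E_1)$, $\sy(E_2)$ and $\sy((E_1+E_2)^\perp)$.

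For each $r$ we claim that there are a unit vector $v=v_r\in E_r$ and $A_r,B_r\in\sy(E_r)$ with
\[
A_rv=vi,\qquad v^*B_rv=j,\qquad B_r=vu^*-uv^*\ \text{ for some }u\in E_r,
\]
such that the $\b$-components of $A_r,B_r$ lie in $\l_r$ and $A_r^{\l_r},B_r^{\l_r}$ are orthonormal. Let $\delta$ be the largest weight of $h_r$ on $\H^n$.

If $\delta=1$, choose $v$ such that each $x\in\l_r=\operatorname{Im}\H$ maps $v$ to $vx$, and take $A_r=viv^*$, $B_r=vjv^*$. The claim holds because $\sy(v\H)$ is a copy of the adjoint module of $\l_r$, which does not occur in the complement of $\l_r$ in $\b$.

If $\delta\ge2$, let $v$ be a unit $\t$-weight vector of $h_r$-weight $\delta$, and put $\eta=viv^*\in\t$. Suppose that $\eta\in\t_\b$. As in Case~1, $2\delta/|i_r|^2$ is then a positive integer. Since $|i_r|^2\ge\delta^2$, this forces $\delta=2$ and $i_r=2\eta$. The three-dimensional module of $\l_r$ would then occur exactly once in the symplectic module $\C^{2n}$, which is impossible. So the component $\eta'\in\sy(E_r)$ of $\eta$ orthogonal to $\t_\b$ is nonzero. As $\eta'v=vi|\eta'|^2$, we can take $A_r=i_r/|i_r|^2+c\eta'$ for a suitable $c$.

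Next, $y=j_rv$ is a nonzero vector of $h_r$-weight $\delta-2$, so $y\perp v\H$. For $Z\in\b$ we have $\lb yv^*-vy^*,Z\rb=2\operatorname{Re}(y^*Zv)$. By a comparison of weights this vanishes if $Z\perp\spann(j_r,k_r)$, and it is nonzero for $Z=j_r$. The element $vjv^*$ has $h_r$-weights $\pm2\delta$, so it is orthogonal to $\b$. Hence $B_r=vjv^*+c'(yv^*-vy^*)$ proves the claim for a suitable $c'$.

Now $X=A_1+A_2$ commutes with $Y=v_1v_2^*-v_2v_1^*$. For $u\in E_1$ and $B=v_1u^*-uv_1^*$ one computes
\[
[uv_2^*-v_2u^*,Y]=B-v_2(v_1^*Bv_1)v_2^* .
\]
This identity, together with the one obtained by exchanging the indices, gives a $\xi$ in the off-diagonal block $\operatorname{Hom}(E_1,E_2)$ with $[\xi,Y]=B_1-B_2$. Both $Y$ and $[\xi,X]$ lie in that block, so (i)--(iii) hold.
\end{proof}

\section{Bundles of rank three and four}\label{sec:class}

We first determine all admissible triples, and then return to vector bundles. The first step is the necessary condition of \cite[Theorem 1.4]{ST2}. We include a short proof of the form that we need.

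\begin{prop}\label{prop:first}
Let $(\g,\l,\n)$ be admissible. Then the ideal generated by $\l$ is one of the following:
\begin{enumerate}
\item $\l$ itself;
\item $\g_2$, with $\l=\su(2)_3$ and $\su(2)_1\subset\n$;
\item $\sy(1+p)$ for some $p\ge1$, with $\l$ the upper diagonal block.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\g=\l\oplus\z(\l)\oplus W$ orthogonally, where $\z(\l)\supset\n$ is the centralizer. Suppose that $Y\in W$ commutes with $X=i/Q(i,i)\in\l$. In Lemma~\ref{lem:test}, (a) gives $h=0$, and then (b) gives $[w,Y]\in\l\cap W=0$. So $Y$ centralizes $\l$, and $Y=0$.

Thus all weights of $\l$ on $W$ are odd. A maximal torus containing $i$ lies in $\R i\oplus\z(\l)$, so $\l$ is a root subalgebra of a simple ideal. A short root of type $B_n$, $C_n$ or $F_4$ would give the weight $2$ on $W$. The subalgebra of a long root in a non-symplectic ideal is a standard $\su(2)$ in some $\su(3)$. The pair \eqref{su3} then lies in $\l\oplus W$ and contradicts \eqref{adm}.

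It remains to consider $\g=\g_2\oplus\g'$ with $\l=\su(2)_3$. If $\su(2)_1\not\subset\n$, there is an $s\in\su(2)_1\oplus\g'$ orthogonal to $\n$ whose first component $s_1$ is nonzero. Let $Y$ be the real part of a highest weight vector of $W^\C=S^3\C^2\otimes\C^2$ for the torus $\spann(i,s_1)$. Rescale $s$ so that $X=i/Q(i,i)+s$ commutes with $Y$. By (b), there is an $h\in\n$ with $[j+h,Y]\in W\cap(\l\oplus\z(\l))=0$. But $[j,Y]$ is nonzero and has $\l$-weights $\pm1$, whereas $[h,Y]$ has $\l$-weights $\pm3$.
\end{proof}

In the next two propositions, $(\g,\l,\n)$ is admissible and $\g=\sy(1+p)\oplus\g'$ is as in the third case, so that $\n\subset\sy(p)\oplus\g'$. Let $\n_1$ be the projection of $\n$ to $\sy(p)$, and let $\n'=\n\cap\g'$. If $\n_1$ is semisimple, then
\begin{equation}\label{graph}
\n=\{A+\rho(A)\mid A\in\n_1\}\oplus\n'
\end{equation}
for a homomorphism $\rho:\n_1\to\g'$ whose image commutes with $\n'$. If $\rho$ is nonzero on a simple ideal of $\n_1$, there is a $c>0$ such that $A-c\rho(A)\perp\n$ for all $A$ in that ideal.

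We apply Lemma~\ref{lem:test} to pairs in $\n^\perp$ of the form
\begin{equation}\label{testpair}
X=\begin{pmatrix}i&0\\0&A\end{pmatrix}+X',\qquad Y=\begin{pmatrix}0&-v^*\\v&0\end{pmatrix}+Y',
\end{equation}
where $Av=vi$ and $X',Y'\in\g'$ commute. Such $X,Y$ commute. In the summand $\sy(1+p)$, the left side of (b) is off-diagonal and the right side is block diagonal. So the $\sy(p)$-component $h_1\in\n_1$ of $h$ satisfies
\begin{equation}\label{eigen}
h_1v=vw .
\end{equation}

\begin{prop}\label{prop:projection}
Either $\n_1=\sy(p)$, or $\n=\sy(a)\oplus\sy(b)\oplus\n'$ with $a+b=p$ and $\sy(a)\oplus\sy(b)\subset\sy(p)$ a block subalgebra.
\end{prop}

\begin{proof}
Let $v$ be a unit weight vector for a maximal torus $\t$ of $\n_1$, where the weight may be zero. We claim that $vj\in\n_1v$. The element $\eta=viv^*$ commutes with $\t$, so its $\n_1$-component lies in $\t$. Hence its component $A$ orthogonal to $\n_1$ satisfies $Av=vi\lb A,\eta\rb=vi|A|^2$. If $A\ne0$, the claim follows from \eqref{eigen}, applied to $A/|A|^2$ with $X'=Y'=0$.

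If $A=0$, then $\eta\in\n_1$. The plane $\Pi=\spann(vjv^*,vkv^*)$ is the $(-4)$-eigenspace of $(\ad\eta)^2$ and is irreducible under $\ad\eta$. So $\Pi\subset\n_1$ or $\Pi\perp\n_1$, and in the first case the claim holds. In the second, choose a unit quaternion $x$ with $\bar xjx=i$. Apply \eqref{eigen} to the matrix $vjv^*$, its eigenvector $vx$ and $w=\bar xkx$. We get $h_1v=vk$, which contradicts $h_1\perp vkv^*$.

By the claim and Lemma~\ref{lem:block}, $\n_1=\sy(E_1)\oplus\dots\oplus\sy(E_m)$ with $\H^p=E_1\oplus\dots\oplus E_m$. Suppose that $m\ge3$. Choose unit vectors $e_s\in E_s$ for $s=1,2,3$, and on their span put
\[
A=\frac i{\sqrt2}\begin{pmatrix}0&1&0\\1&0&1\\0&1&0\end{pmatrix},\qquad v=e_1+\sqrt2e_2+e_3,\qquad u=e_1-e_3 .
\]
Extend $A$ by zero. Then $A\perp\n_1$, $Av=vi$ and $Au=0$. Take $X'=Y'=0$ and $w=j$. Since $h_1$ preserves each $E_s$, \eqref{eigen} gives $h_1e_s=e_sj$, and thus $h_1u=uj$. So $j+h$ is not orthogonal to $uju^*$, which commutes with $X$. This contradicts (a).

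Finally let $m=2$, and suppose that $\rho$ is nonzero on $\sy(E_1)$, say. Place the pair of Lemma~\ref{lem:pairs}(1) on the first coordinate line of $\H^{1+p}$, a line in $E_1$ and a line in $E_2$, in this order. Then $X-c\rho(X_{22})$ and $Y$ commute, are orthogonal to $\n$ and have independent $\l$-components. This is impossible, so $\rho=0$.
\end{proof}

Suppose now that $\n_1=\sy(p)$ and $\rho\ne0$, and put $\a=\rho(\sy(p))$. We note that
\begin{equation}\label{transfer}
\begin{array}{c}
\text{no almost commuting sequence in $\g'$ orthogonal to $\n'$ satisfies}\\[2pt]
X_\nu^\a=\diag(i,0,\dots,0),\qquad Y_\nu^\a=\diag(j,0,\dots,0).
\end{array}
\end{equation}
Indeed, subtracting such a sequence from the pair \eqref{sp2} in $\sy(2)\subset\sy(1+p)$ would give an obstruction for $(\g,\l,\n)$.

\begin{prop}\label{prop:next}
If $p\ge2$, then the ideal of $\g'$ generated by $\a$ is $\a$, $\su(2p)$ or $\sy(p+q)$ with $q\ge1$, and $\a$ is embedded in the standard way.
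\end{prop}

\begin{proof}
Write $\g'=\a\oplus\z(\a)\oplus W$ orthogonally. We first show that the stabilizer $\r\subset\sy(p)$ of any $Y'\in W$ is a block subalgebra. Let $v$ be a weight vector of $\r$ with nonzero weight, and choose $A\in\r$ with $Av=vi$. Use \eqref{testpair} with $X'=-c\rho(A)$ and $w=j$. As $\n'$ commutes with $X$, (a) gives $h=h_1+\rho(h_1)$. Then (b) gives $[\rho(h_1),Y']\in\a\cap W=0$. So $h_1\in\r$ and $h_1v=vj$, and Lemma~\ref{lem:block} applies.

Next we determine the module $W$. Let $\t\subset\sy(p)$ be the diagonal torus, with coordinates $\theta_1,\dots,\theta_p$. Suppose that a nonzero weight $\la$ of $W^\C$ is not proportional to a root. Then $\ker\la$ contains regular elements, so it is a maximal torus in the stabilizer of the real part of a weight vector. A block subalgebra of rank $p-1$ annihilates a quaternionic line. Hence $\ker\la=\ker\theta_s$ for some $s$, a contradiction.

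Further, the stabilizer of a real vector of weight zero is a block subalgebra containing $\t$, so it contains all diagonal matrices. Thus $2\theta_1$ is not a weight. Otherwise the root vector of $-2\theta_1$ would produce a vector of weight zero which is not annihilated by the root vector of $2\theta_1$.

Every highest weight of $W^\C$ is therefore $m\theta_1$ or $m(\theta_1+\theta_2)$. In both cases $m\ge2$ is excluded, since $2\theta_1$ is a weight of the modules with highest weight $2\theta_1$ or $m(\theta_1+\theta_2)$, and for $m\ge3$ the module with highest weight $m\theta_1$ has the weight $(m-1)\theta_1+\theta_2$. So $W$ is a sum of copies of $\H^p$ and of the module $P$ of traceless Hermitian matrices. There is at most one copy of $P$, because the common stabilizer of $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, extended by zero, is $\sy(1)I_2\oplus\sy(p-2)$, which is not a block subalgebra. Hence
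\[
W=W_0\oplus W_1,\qquad W_0=0\text{ or }P,\qquad W_1=(\H^p)^q,\quad q\ge0 .
\]

The element $-I\in Sp(p)$ acts on $\g'$ as an inner automorphism of order at most two, with fixed algebra $\f=\a\oplus W_0\oplus\z(\a)$. Since $P$ is absolutely irreducible, $\z(\a)$ acts trivially on $W_0$. So $\z(\a)$ and its complement $\hat\a=\a\oplus W_0$ are ideals of $\f$.

If $W_0=P$, then $\hat\a$ is simple, as neither of its two proper nonzero $\a$-submodules is an ideal. The centralizer of $\t$ in $\hat\a$ is the sum of $\t$ and the diagonal matrices in $P$. It is abelian, because those matrices carry no nonzero three-form invariant under permutations. So $\hat\a$ has rank $2p-1$ and dimension $4p^2-1$. Hence $\hat\a=\su(2p)$, and $\a$ acts on $\C^{2p}$ by its only nontrivial representation of that dimension.

In either case $\hat\a$ lies in one simple ideal $\hat\g$ of $\g'$, and $\hat\g=\hat\a$ if $q=0$. If $q>0$, then $(\hat\g,\f\cap\hat\g)$ is an irreducible symmetric pair. Its isotropy algebra has the ideal $\sy(p)$ or $\su(2p)$, with $p\ge2$, and its isotropy module restricts to $\sy(p)$ as $(\H^p)^q$. By the classification of symmetric spaces \cite{Hel}, it belongs to a quaternionic or complex Grassmannian, so $\hat\g=\sy(p+q)$ or $\su(2p+q)$. In the latter case, place \eqref{su3} on the first quaternionic line of $\C^{2p}$ and a complex line of $\C^q$. This pair lies in $\sy(1)\oplus W_1$, and after a normalization it contradicts \eqref{transfer}.
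\end{proof}

\begin{prop}\label{prop:class}
A triple $(\g,\l,\n)$ is admissible if and only if it has the form $(\g_0\oplus\g',\l,\n_0\oplus\n')$, where $(\g_0,\l,\n_0)$ is a chain and $\n'\subset\g'$.
\end{prop}

\begin{proof}
Triples of this form are admissible by Proposition~\ref{prop:chain}. We prove the converse by induction on $\dim\g$. The first two cases of Proposition~\ref{prop:first} are the chains with $d=0$. In the third case we use the notation introduced after that proposition. The second alternative of Proposition~\ref{prop:projection} is a chain with $d=1$ and end E. So we may assume \eqref{graph} with $\n_1=\sy(p)$. If $\rho=0$, we have $d=1$ and end B. Let $\rho\ne0$.

If $p=1$, then $(\g',\a,\n')$ is admissible by \eqref{transfer}. By induction it comes from a chain, and we obtain the chain for $(\g,\l,\n)$ by putting a further $1$ in front of its sequence.

Let $p\ge2$. The first two cases of Proposition~\ref{prop:next} give $d=1$ with end A or D, because $\a$ has trivial centralizer in the ideal it generates. In the remaining case, $\g'=\sy(p+q)\oplus\g''$ and $\n'\subset\sy(q)\oplus\g''$. Let $\sy(1+q)\subset\sy(p+q)$ act on the first coordinate and the last $q$ coordinates. By \eqref{transfer}, the triple $(\sy(1+q)\oplus\g'',\sy(1),\n')$ is admissible. By induction it comes from a chain with sequence $(1,q,\dots)$. Thus $(\g,\l,\n)$ is built as in Definition~\ref{df:chain} from the sequence $(1,p,q,\dots)$, with the same end. This is a chain unless $q\ge2$ and either the sequence continues after $q$, or it stops there with end D or E.

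We exclude these three possibilities together. Embed $\sy(4)\subset\sy(p+q)$ using two coordinates from each block, and take the negative of the sequence in Lemma~\ref{lem:pairs}(3). Its upper blocks tend to $-(iI,\diag(j,0))$. In $\sy(3)\subset\sy(1+p)$, extend the pair \eqref{sp2} by the diagonal entries $i$ and $0$. The result is a commuting pair with $\l$-components $(i,j)$ and lower blocks $(iI,\diag(j,0))$. After changing these blocks by terms tending to zero, we obtain an almost commuting sequence in $\sy(1+p)\oplus\sy(p+q)$ orthogonal to $\a_1$.

Its $\sy(q)$-blocks form a fixed scalar pair, to which we apply Lemma~\ref{lem:pairs}(2). For end E, take one coordinate in $\H^a$ and one in $\H^b$, and conjugate by $Sp(2)\subset Sp(q)$ to make the diagonal of this pair vanish. For end D, add a commuting pair in $\su(4)\subset\e$ which makes the sequence orthogonal to $\a_2$. If the sequence continues with $p_3$, do the same with a commuting pair in $\sy(2+1)\subset\sy(q+p_3)$ whose lower blocks vanish. In each case we have found an obstruction, contrary to admissibility.
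\end{proof}

\begin{prop}\label{prop:so4}
Suppose that $\dim V=4$ and $\k=\l_1\oplus\l_2\oplus\n$, where $\n$ is the kernel of the action and $\l_1\oplus\l_2$ acts as $\so(4)$. If \eqref{star} holds, then $(\g,\l_1,\n)$ or $(\g,\l_2,\n)$ is admissible.
\end{prop}

\begin{proof}
Identify $\l_1$ and $\l_2$ with $\sy(1)$ so that $\h=\Delta\sy(1)\oplus\n$. Then $\p$ consists of those $X\perp\n$ with $X^{\l_1}=-X^{\l_2}$. We may conjugate by the groups of $\l_1$ and $\l_2$ independently. Hence \eqref{star} excludes any almost commuting sequence in $\n^\perp$ for which $X_\nu^{\l_r},Y_\nu^{\l_r}$ are orthonormal for both $r$.

Consider the bipartite graph whose vertices are the simple ideals of $\k$ and the simple ideals of $\g$. Join an ideal of $\k$ to an ideal of $\g$ if its projection to that ideal is nonzero. Suppose that there is a path without repeated vertices
\[
\l_1=\k^0,\ \g^1,\ \k^1,\ \dots,\ \g^m,\ \k^m=\l_2 .
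\]
In each $\k^r$ fix the subalgebra of a long root and identify it with $\sy(1)$. Apply Proposition~\ref{prop:link} to the projections of $\k^{r-1}$ and $\k^r$ to $\g^r$. The center and the other simple ideals of $\k$ project into their common centralizer, so they are orthogonal to the resulting sequence in $\g^r$. The alternating sum of these $m$ sequences is almost commuting. It is orthogonal to $\k^1,\dots,\k^{m-1}$, hence to $\n$, and its components in $\l_1$ and $\l_2$ are $\pm(i,j)$. This has just been excluded.

So $\l_1$ and $\l_2$ lie in different components of the graph. Let $\hat\g_r$ be the sum of the simple ideals of $\g$ in the component of $\l_r$, and let $\hat\n_r$ be the projection of $\n$ to $\hat\g_r$. If both triples $(\hat\g_r,\l_r,\hat\n_r)$ had obstructions, their sum would again be an excluded sequence. Hence one of them, say the first, is admissible, and comes from a chain $(\g_0,\l_1,\n_0)$ by Proposition~\ref{prop:class}. Each simple ideal of $\n$ is contained in $\hat\g_1$ or orthogonal to it. Since $\n_0$ is semisimple, it follows that $\n_0\subset[\hat\n_1,\hat\n_1]\subset\n$. Thus $(\g,\l_1,\n)$ is admissible by Proposition~\ref{prop:chain}.
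\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:criterion} and~\ref{thm:main}]
In Theorem~\ref{thm:criterion}, the third condition implies the first by Theorem~\ref{thm:ST}, and the first implies the second by cutting along an orbit in the collar. Independence of $Q$ is Lemma~\ref{lem:Q}. In ranks three and four, an ideal $\l\cong\sy(1)$ of $\k$ acting nontrivially on $V$ is transitive on the sphere. So the algebraic condition of Theorem~\ref{thm:main} implies \eqref{star}, by Proposition~\ref{prop:chain} and Lemma~\ref{lem:extend}.

Assume now the second condition of Theorem~\ref{thm:criterion}. It remains to derive \eqref{star} in ranks other than three and four, and the condition of Theorem~\ref{thm:main} in those two ranks. Passing to a finite cover of a component, we may assume that $G$ and $K$ are connected.

In rank at most two, $\dim\m\le1$ and \eqref{star} is trivial. In rank at least five, the classification in \cite[Section 5]{ST2} is deduced from the inequality of Theorem~\ref{thm:necessary}(1) alone. It provides a transitive ideal $\l\subset\k$ which is an ideal of $\g$ or is embedded in one as in \eqref{high}. The hypothesis of Lemma~\ref{lem:extend} holds in the first case because normal homogeneous spheres have positive curvature (see the proof of \cite[Corollary 2.2]{ST2}), and in the second by \cite[Theorem 0.2]{ST1}. So \eqref{star} holds.

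In ranks three and four, the image of $\k$ in $\so(V)$ is $\so(3)$, $\su(2)$, $\u(2)$ or $\so(4)$. For $\su(2)$, Theorem~\ref{thm:necessary}(2) says that $(\g,\m,\n)$ is admissible. For $\so(4)$, the module $\m$ is irreducible, so Theorem~\ref{thm:necessary}(1) gives \eqref{star}, and Proposition~\ref{prop:so4} gives an admissible triple $(\g,\l_r,\n)$. In both cases Proposition~\ref{prop:class} yields the chain.

For $\so(3)$ and $\u(2)$, write $\k=\l\oplus\n^+$, where $\l\cong\sy(1)$ acts nontrivially and $\n^+\supset\n$ is the complementary ideal. We may assume that $\h$ projects onto $\R i\subset\l$. Then Theorem~\ref{thm:necessary}(1) applies to $\m_1=\spann(j,k)$. An obstruction for $(\g,\l,\n^+)$, normalized to have $\l$-components $(j,k)$, would lie in $\m_1\oplus\s$. So this triple is admissible, and Proposition~\ref{prop:class} gives a chain with $\n^+=\n_0\oplus(\n^+\cap\g')$. Since $\n_0$ is semisimple and $\n^+/\n$ is abelian, $\n_0\subset\n$. Hence $\n=\n_0\oplus(\n\cap\g')$, as required.
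\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
A totally geodesic normal homogeneous principal orbit cuts the manifold into two disk bundles, each satisfying the second condition of Theorem~\ref{thm:criterion}. Conversely, if both halves are as stated, then by Theorem~\ref{thm:criterion} they have collars over $(G/H,Q)$ for the same $Q$. Every equivariant diffeomorphism of $G/H$ is an isometry of this metric, so the two metrics glue.
\end{proof}

\end{document}
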